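\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\prf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{{\hfill $\Box$}\medskip}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\numberwithin{equation}{section}

\begin{document}

\title{Corner Variables and the Symanzik Polynomials\\ of Heat Kernel Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krajewski, Rivasseau, Tanasa and Wang expressed the Symanzik polynomials of
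field theory on Moyal space as sums over spanning ribbon subgraphs with one or
two faces, hence as evaluations of polynomials of Bollob\'as-Riordan type.
We give a short proof which yields the first polynomial, and the real and
imaginary parts of the second, in a single computation. It attaches a variable
to each corner of the graph and uses only elementary operations on
determinants. The commutative polynomials, with or without harmonic weights,
follow as special cases.
\end{abstract}

\section{Introduction}

At fixed Schwinger parameters a Feynman amplitude is a Gaussian integral. Its
value is governed by two polynomials, named after Symanzik, which in ordinary
field theory enumerate the spanning trees and the spanning two-trees of the
graph. This ties perturbation theory to the multivariate Tutte polynomial
\cite{Sokal}.

On Moyal space each vertex carries a phase which depends on the cyclic order of
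its legs, so that Feynman graphs become ribbon graphs. Filk showed how to
simplify these phases by moves on the graph \cite{Filk}. Topological formulas
for the parametric integrand were stated by Chepelev and Roiban \cite{CR} and by
Minwalla, Van Raamsdonk and Seiberg \cite{MRS}, and a Pfaffian method was
developed by Gurau and Rivasseau \cite{GR}.

The result we are concerned with is due to Krajewski, Rivasseau, Tanasa and Wang
\cite{KRTW}. The first noncommutative polynomial $U^\star$ is a sum over the
spanning subgraphs with one face, called $\star$-trees or quasi-trees. The real
part of the second polynomial $V^\star$ is a sum over those with two faces, and
its imaginary part is a sum over $\star$-trees weighted by a Moyal phase. All
three are therefore evaluations of a multivariate Bollob\'as-Riordan polynomial
\cite{BR,Moffatt}, extended to graphs with flags. The proof in \cite{KRTW} uses
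Grassmann integrals and a reduction to one-vertex graphs. It takes from \cite{GR}
the evaluation of Pfaffians by Filk moves and the Pfaffian expansions of the
inverse matrix, and it treats the three sums separately. Theories with a Mehler
kernel were later solved by partial duality \cite{KRV}.

The formula for $U^\star$ also has a history in combinatorics. Once a spanning
tree is contracted it becomes the weighted matrix--quasi-tree theorem of Merino,
Moffatt and Noble \cite{MMN}, which is closely related to the Euler tour formula
of Macris and Pul\'e \cite{MP,Lauri}. Whistler recently gave a short derivation
of the quasi-tree count from the Cohn-Lempel equality and Bouchet's unimodularity
theorem \cite{Whistler,Bouchet}. These statements involve no external momenta and
do not give $V^\star$.

In this paper the three formulas are proved together, from the definition of the
amplitude. We write a quadratic form $W_\pi$ for any permutation $\pi$ of the
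legs, and check two identities. Eliminating the variables along a cycle of $\pi$
produces a Moyal vertex. Eliminating the momentum of an edge multiplies $\pi$ by
the transposition of its two ends. So the first identity replaces the vertices by
$W_\pi$, the second turns vertices into faces, and the first again turns each
face into a Moyal vertex. No spanning tree is chosen, and no Pfaffian, Filk move,
unimodularity theorem or induction on the genus is needed.

Several ingredients are borrowed. On one cycle $W_\pi$ is the familiar discrete
coherent state action for a trace (see e.g.\ \cite{NO}), here a trace of Weyl
operators. Multiplying by the transposition of an edge is Chmutov's partial
duality \cite{Chmutov} in the language of permutations. The corners are the arcs
of the directed medial graph, whose Laplacian is related to quasi-trees in
\cite{MMN}. In the commutative case, a matrix bordered by complex momenta encodes
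the second polynomial in \cite{Brown}. What we believe to be new is the use of
one form for both vertices and faces, with the external momenta carried along.
The proof relies on no result of these works.

Section \ref{prelim} fixes the notations and recalls three rules for
determinants. Section \ref{param} states and proves the theorem. In section
\ref{poly} we deduce the relation to the Bollob\'as-Riordan polynomial, the
deletion/contraction rules and the commutative formulas.

\section{Ribbon Graphs and Determinants}\label{prelim}

\subsection{Ribbon graphs, notations}

Let $G$ be an orientable ribbon graph with flags. The letters $V$ and $E$ stand
for its sets of vertices and edges and also for their cardinalities. Self-loops,
multiple edges and vertices of any degree are allowed. A \emph{leg} is a
half-edge or a flag, and $\sigma$ is the permutation which sends each leg to the
next one around its vertex. We give any vertex without legs a flag of momentum
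zero. The vertices are then the cycles of $\sigma$.

For $A\subset E$ let $\tau_A$ exchange the two half-edges of each edge of $A$
and fix all other legs. Walk along the boundary of the spanning subgraph $(V,A)$,
starting in the corner just before a leg $h$. If $h$ belongs to an edge
$\{h,h'\}$ of $A$, we follow the ribbon and reach the corner before
$\sigma(h')$. Otherwise we pass $h$ and reach the corner before $\sigma(h)$.
Hence the \emph{faces} of $A$, that is its boundary components, are the cycles of
\begin{equation}
\varphi_A=\sigma\circ\tau_A ,
\end{equation}
and each cycle lists the flags of the face in their cyclic order. We write
$bc(A)$ for the number of faces and $k(A)$ for the number of connected components
of $(V,A)$. We have
\begin{equation}\label{expo}
|A|-V+bc(A)\ \ge\ |A|-V+k(A)\ \ge\ 0 .
\end{equation}
A tree has a single face, so the left hand side vanishes exactly when $A$ is a
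forest.

Each leg $h$ carries an incoming momentum $k_h\in{\mathbb R}^d$. On a flag $f$ it
is the external momentum $p_f$, and on the two half-edges of an edge $e$ it is
$k_e$ and $-k_e$. Except in Proposition \ref{harm} we assume $\sum_f p_f=0$.
The dimension $d$ is even, $\Theta$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)$,
$\theta\ge0$, and we put
\begin{equation}
t=\theta/2 .
\end{equation}
For a cycle of legs $C=(h_1\cdots h_n)$ with a chosen first element, define
\begin{equation}\label{Kpsi}
K_C=\sum_{i}k_{h_i},\qquad
\psi_C=\frac12\sum_{i<j}k_{h_i}\Theta\,k_{h_j} .
\end{equation}
When $K_C=0$ the phase $\psi_C$ does not depend on the first element. For a face
$F$ we denote by $p_F$ and $\psi_F(p)$ the same sums restricted to the flags of
$F$.

\subsection{Bordered determinants}

A \emph{form} in a given list of variables $z_1,\dots,z_n$ is an expression
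\begin{equation}
S=\sum_{a,b=0}^n\bar z_aM_{ab}z_b,\qquad z_0=\bar z_0=1,
\end{equation}
where $M$ is any complex matrix. Let $Q=(M_{ab})_{1\le a,b\le n}$ be its
quadratic part. We associate to $S$ the pair
\begin{equation}
\Delta[S]=(\Delta_1,\Delta_2)=(\det Q,\ \det M),
\end{equation}
an empty determinant being 1. If $Q$ has a positive definite Hermitian part, the
usual complex Gaussian integral reads
\begin{equation}\label{gauss}
\int\prod_{a=1}^n\frac{d^2z_a}{\pi}\;e^{-S}
=\frac{e^{-\Delta_2/\Delta_1}}{\Delta_1},
\end{equation}
since $\Delta_2/\Delta_1=M_{00}-\sum_{a,b\ge1}M_{0a}(Q^{-1})_{ab}M_{b0}$.
In the algebraic manipulations below, $z_a$ and $\bar z_a$ are independent
symbols.

\begin{lemma}\label{rules}
Let $z$ be one of the variables and $\ell$ an affine function of the other
unbarred variables.
\begin{itemize}
\item[(a)] Replacing $z$ by $z+\ell$, without touching $\bar z$, preserves
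$\Delta$. The same is true with barred and unbarred variables exchanged.
\item[(b)] If $S=c\,\bar z(z-\ell)+R$ and $\bar z$ does not occur in $R$, then
$\Delta[S]=c\,\Delta[R|_{z=\ell}]$, where $R|_{z=\ell}$ is a form in the
remaining variables. We call this \emph{eliminating} $z$ with \emph{pivot} $c$.
\item[(c)] If $S=\sum_{e\in E}\alpha_e\bar z_ez_e+R$, where the $z_e$ are some of
the variables, then
\[
\Delta[S]=\sum_{A\subset E}\Big(\prod_{e\notin A}\alpha_e\Big)\Delta[R_A].
\]
Here $R_A$ is obtained from $R$ by setting $z_e=\bar z_e=0$ for $e\notin A$ and
dropping these variables from the list.
\end{itemize}
\end{lemma}

\prf The substitution in (a) adds multiples of one column, or of one row, to the
others. In (b), after this substitution the row of $\bar z$ has the diagonal
entry $c$ and zeros elsewhere, and we expand along it. Rule (c) is the
multilinearity of the determinant in the rows of the $\bar z_e$. \qed

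\section{Parametric Representation on Moyal Space}\label{param}

\subsection{The phase-space form}

Choose a root vertex $r$ and a first leg at each vertex. For a connected graph
the truncated amplitude is, up to a constant,
$\int\prod_e d\alpha_e\,e^{-\alpha_em^2}I_G$, where the $\alpha_e$ are positive
and
\begin{equation}\label{IG}
I_G=\int\prod_e d^dk_e\,e^{-\alpha_ek_e^2}\;
\prod_{v\ne r}\delta(K_v)\;\prod_v e^{-i\psi_v}.
\end{equation}
This integral is a product over the $d/2$ planes singled out by $\Theta$. In one
plane we identify $(k^1,k^2)$ with the complex number $k=k^1-ik^2$. Then
$k\Theta k'=\theta\,{\rm Im}(k\bar k')$, so that
\begin{equation}\label{ipsi}
i\psi_C=\frac t2\sum_{i<j}\big(k_{h_i}\bar k_{h_j}-\bar k_{h_i}k_{h_j}\big).
\end{equation}
Writing each $\delta(K_v)$ as an integral over a position $x_v$ leads to the
following form in the variables $k_e$ and $x_v$, $v\neq r$:
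\begin{equation}\label{Phi}
\Phi_G=\sum_e\alpha_e|k_e|^2+\sum_{v\ne r}\big(\bar K_vx_v-\bar x_vK_v\big)
+i\sum_v\psi_v .
\end{equation}

\begin{definition}
For any ribbon graph $G$, connected or not, the noncommutative Symanzik
polynomials in $d=2$ are $(U^\star_G,V^\star_G)=\Delta[\Phi_G]$. In higher
dimension $U_G^\star$ is unchanged and $V^\star_G$ is summed over the $d/2$
planes.
\end{definition}

The quadratic part of $\Phi_G$ is the diagonal matrix with entries $\alpha_e$ and
$0$, plus a real antisymmetric matrix which holds the incidence numbers and the
Moyal couplings between edges. This is the matrix whose determinant defines
$U^\star$ in \cite{KRTW}. Our $V^\star/U^\star$ is the complete exponent,
including the phases which couple external momenta directly to each other. The
sign and normalization are fixed by the next statement.

\begin{proposition}\label{integral}
If $G$ is connected and $U^\star_G\ne0$, then with $b=E-V+1$
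\begin{equation}\label{IUV}
I_G=\pi^{bd/2}\;\frac{e^{-V^\star_G/U^\star_G}}{(U^\star_G)^{d/2}} .
\end{equation}
\end{proposition}

\prf It suffices to take $d=2$. As $\varepsilon\to0^+$,
\[
\int\frac{d^2x}{\pi^2}\,e^{-\varepsilon|x|^2-\bar Kx+\bar xK}
=\frac{e^{-|K|^2/\varepsilon}}{\pi\varepsilon}\longrightarrow\delta(K).
\]
Since $G$ is connected, the affine map $k\mapsto(K_v)_{v\ne r}$ is onto, and the
rest of the integrand of (\ref{IG}) is a Schwartz function. Therefore $I_G$ is
the limit of $\pi^{-2(V-1)}\int e^{-\Phi_G-\varepsilon\sum|x_v|^2}$. The
quadratic part of this form has a diagonal Hermitian part, with positive entries
$\alpha_e$ and $\varepsilon$. Apply (\ref{gauss}) in $E+V-1$ variables and let
$\varepsilon\to0$. \qed

\subsection{The noncommutative Symanzik polynomials}

To a subset $A\subset E$ we give the weight
\begin{equation}\label{weight}
\omega(A)=t^{\,|A|-V+bc(A)}\prod_{e\notin A}\alpha_e
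=\Big(\frac\theta2\Big)^{b+bc(A)-1}\prod_{e\notin A}\frac{2\alpha_e}{\theta}.
\end{equation}
If $A$ has a single face $F$, we set $\psi_A=\psi_F(p)$. If $A$ has two faces,
their total momenta are opposite and we denote their common square by $p_A^2$.

\begin{theorem}[\cite{KRTW}, subsections 5.4 and 5.5]\label{main}
For every ribbon graph with flags, $V^\star_G=\cX^\star_G+i\cY^\star_G$ and
\begin{equation}\label{UXY}
U^\star_G=\sum_{bc(A)=1}\omega(A),\qquad
\cX^\star_G=\sum_{bc(A)=2}\omega(A)\,p_A^2,\qquad
\cY^\star_G=\sum_{bc(A)=1}\omega(A)\,\psi_A .
\end{equation}
\end{theorem}

For a connected graph any spanning tree gives a positive term in $U^\star_G$, so
that (\ref{IUV}) always applies. Both $p_A^2$ and $\psi_A$ are sums over the
planes. We may therefore take $d=2$ in the proof.

\subsection{Corner variables}

Let $\rho$ be the first leg of the root vertex. To each leg $h\neq\rho$ we attach
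a variable $y_h$, which sits in the corner before $h$, and we put
$y_\rho=\bar y_\rho=0$. For \emph{any} permutation $\pi$ of the legs define
\begin{equation}\label{W}
W_\pi=\sum_h\Big[\bar y_{\pi(h)}\big(y_{\pi(h)}-y_h-k_h\big)
+t\,\bar k_hy_h+\frac t2|k_h|^2\Big].
\end{equation}
Choose a first element in each cycle $C$ of $\pi$, taking $\rho$ in the cycle
which contains it. Call $x_C$ the variable $y_h$ of that first element, and set
\begin{equation}\label{Psi}
\Psi_\pi=\sum_{C}\Big[t\,\bar K_Cx_C-\bar x_CK_C+i\psi_C+\frac t2|K_C|^2\Big].
\end{equation}
In these two forms the momentum of an edge may either be a variable or have been
set to zero.

\begin{lemma}[Cycles]\label{cycle}
The variables $y_h$ other than the $x_C$ can be eliminated with pivots $1$, and
this turns $W_\pi$ into $\Psi_\pi$.
\end{lemma}

\prf Label the legs of a cycle $1,\dots,n$ and write $x=y_1$. For $j\ge2$ the
symbol $\bar y_j$ occurs only in the term $\bar y_j(y_j-y_{j-1}-k_{j-1})$.
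Eliminating $y_2,\dots,y_n$ in turn removes these terms and sets
$y_j=x+\sum_{i<j}k_i$. What remains of the cycle is
\[
\bar x(x-y_n-k_n)+t\sum_j\bar k_jy_j+\frac t2\sum_j|k_j|^2
=-\bar xK_C+t\bar K_Cx+t\sum_{i<j}k_i\bar k_j+\frac t2\sum_j|k_j|^2 .
\]
By (\ref{ipsi}) the last two sums add up to $i\psi_C+\frac t2|K_C|^2$. \qed

\begin{lemma}[Edges]\label{edge}
The momentum $k_e$ of an edge $e$ can be eliminated with pivot $t$, and this
turns $W_\pi$ into $W_{\pi\circ\tau_{\{e\}}}$ taken at $k_e=0$.
\end{lemma}

\prf Let $e=\{h,h'\}$, with $k_h=k$ and $k_{h'}=-k$. Only the terms of (\ref{W})
indexed by $h$ and $h'$ involve $k$ or $\bar k$. Their sum is
\[
t\,\bar k\,(k+y_h-y_{h'})
+\bar y_{\pi(h)}\big(y_{\pi(h)}-y_h-k\big)
+\bar y_{\pi(h')}\big(y_{\pi(h')}-y_{h'}+k\big).
\]
The elimination removes the first term and sets $k=y_{h'}-y_h$, which leaves
\[
\bar y_{\pi(h)}\big(y_{\pi(h)}-y_{h'}\big)
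+\bar y_{\pi(h')}\big(y_{\pi(h')}-y_h\big).
\]
These are the terms indexed by $h'$ and $h$ for the permutation
$\pi\circ\tau_{\{e\}}$ at $k=0$. \qed

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{The vertices.} In $\Phi_G$ replace each $x_v$ by $t\,x_v$, without
touching $\bar x_v$. This multiplies $V-1$ columns by $t$. Next replace
$\bar x_v$ by $\bar x_v-\frac t2(\bar K_v-\bar K_r)$, which preserves $\Delta$ by
Lemma \ref{rules}(a). Because $\sum_vK_v=\sum_fp_f=0$, this adds to the form
\[
\frac t2\sum_{v\ne r}(\bar K_v-\bar K_r)K_v=\frac t2\sum_v|K_v|^2 .
\]
The result is $\sum_e\alpha_e|k_e|^2+\Psi_\sigma$. So by Lemma \ref{cycle}
\begin{equation}\label{step1}
t^{V-1}\Delta[\Phi_G]=\Delta\Big[\sum_e\alpha_e|k_e|^2+W_\sigma\Big].
\end{equation}

\noindent\emph{The edges.} Expand the right hand side by Lemma \ref{rules}(c). In
the term indexed by $A$ the momenta of the edges outside $A$ are zero. Eliminate
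those of the edges of $A$ by Lemma \ref{edge}. This gives a factor $t^{|A|}$ and
changes $\sigma$ into $\sigma\circ\tau_A=\varphi_A$. Lemma \ref{cycle}, applied
now to $\varphi_A$, gives
\begin{equation}\label{step2}
t^{V-1}\Delta[\Phi_G]=\sum_{A\subset E}t^{|A|}\Big(\prod_{e\notin A}\alpha_e\Big)
\Delta[\Psi_{\varphi_A}],
\end{equation}
where in $\Psi_{\varphi_A}$ all edge momenta are zero.

\medskip
\noindent\emph{The faces.} Let $F_0,\dots,F_n$ be the faces of $A$, with
$\rho\in F_0$. The variables of $\Psi_{\varphi_A}$ are $x_{F_1},\dots,x_{F_n}$,
and its matrix is
\[
\begin{pmatrix}
s& t\,\bar p_{F_1}&\cdots&t\,\bar p_{F_n}\\
-p_{F_1}&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
-p_{F_n}&0&\cdots&0
\end{pmatrix},
\qquad
s=\sum_{j=0}^n\Big(i\psi_{F_j}(p)+\frac t2|p_{F_j}|^2\Big).
\]
If $n=0$, then $p_{F_0}=0$ and $\Delta=(1,\,i\psi_A)$. If $n=1$, then
$\Delta=(0,\,t\,p_A^2)$. If $n\ge2$, the last two rows are linearly dependent and
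$\Delta=(0,0)$. Insert these values in (\ref{step2}). It is an identity between
polynomials in $t$, so we may cancel $t^{V-1}$, and we obtain (\ref{UXY}) for all
$t$, including $t=0$. \qed

\begin{example}
Take one vertex with two crossing self-loops $\{a,a'\}$ and $\{c,c'\}$, of
parameters $\alpha_1$ and $\alpha_2$, and three flags, in the order
$\sigma=(a\,f_1\,c\,a'\,f_2\,c'\,f_3)$. The first loop alone separates $f_1$ from
the other flags, and the second alone separates $f_2$. With both loops there is
one face, $(a\,f_2\,c'\,a'\,f_1\,c\,f_3)$, on which the cyclic order of the flags
is reversed. Hence
\[
U^\star=\alpha_1\alpha_2+t^2,\qquad
\cX^\star=t^2\big(\alpha_2\,p_1^2+\alpha_1\,p_2^2\big),\qquad
\cY^\star=\tfrac12\big(\alpha_1\alpha_2-t^2\big)\,p_1\Theta p_2 .
\]
\end{example}

The theorem holds at fixed $\alpha$. It therefore applies term by term whenever
the propagator is a superposition of heat kernels, as in the translation-invariant
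renormalizable model also considered in \cite{KRTW}.

\section{Relation to Topological Graph Polynomials}\label{poly}

\subsection{Bollob\'as-Riordan polynomials}

The multivariate Bollob\'as-Riordan polynomial, and the version with flags
introduced in \cite{KRTW}, are
\begin{align}
Z_G(q,\beta,w)&=\sum_{A\subset E}q^{k(A)}w^{bc(A)}\prod_{e\in A}\beta_e,\\
\Xi_G(\alpha,\beta,w_I)&=\sum_{A\subset E}\ \prod_{e\notin A}\alpha_e
\prod_{e\in A}\beta_e\prod_{F\ {\rm face\ of}\ A}w_{I(F)} .
\end{align}
Here $I(F)$ is the cyclically ordered, possibly empty, set of flags of $F$. For
such a set $I$ let $p_I$ be its total momentum. Let $\chi_I$ be its phase
(\ref{Kpsi}) if $I$ contains all the flags, and $0$ otherwise. We write
$[\lambda^j]$ for the coefficient of $\lambda^j$.

\begin{proposition}\label{BRprop}
For $\theta>0$,
\begin{align}
U^\star_G&=t^{1-V}\Big(\prod_e\alpha_e\Big)\;[w^1]\,Z_G(1,\,t/\alpha_e,\,w),
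\label{UZ}\\
\cX^\star_G&=-t^{2-V}\sum_{\mu=1}^d\,[\lambda^2]\,
\Xi_G(\alpha_e,\,t,\,w_I=\lambda p_I^\mu),\\
\cY^\star_G&=t^{1-V}\;\Xi_G(\alpha_e,\,t,\,w_I=\chi_I).
\end{align}
\end{proposition}

\prf The coefficients of $w^1$ and $\lambda^2$ select the subsets with one and
two faces. For two faces $F,F'$ we have $\sum_\mu p_F^\mu p_{F'}^\mu=-p_A^2$. The
product of the $\chi_{I(F)}$ is $\psi_A$ if there is one face and $0$ otherwise.
Compare with (\ref{UXY}). \qed

In subsection 5.6 of \cite{KRTW} the power of $\theta/2$ in (\ref{UZ}) is printed
as $E-V+1$. A single self-loop, for which $U^\star=\alpha$, confirms the exponent
$1-V$.

\subsection{Deletion/contraction}

\begin{proposition}
If the edge $e$ is not a self-loop, then
\begin{equation}
U^\star_G=\alpha_eU^\star_{G-e}+U^\star_{G/e},\qquad
V^\star_G=\alpha_eV^\star_{G-e}+V^\star_{G/e}.
\end{equation}
\end{proposition}

\prf Theorem \ref{main} does not require connectedness, so it applies to all
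three graphs. The subsets $A$ which avoid $e$ are those of $G-e$, with an extra
factor $\alpha_e$. If $e\in A$, contracting $e$ changes neither $|A|-V$, nor the
faces, nor the order of the flags along them. \qed

\subsection{Commutative theories and the Tutte polynomial}

At $\theta=0$ the form $\Phi_G$ does not depend on the cyclic orders, so these
can be chosen freely on any graph. By (\ref{expo}) only forests keep a nonzero
weight, and the faces of a forest correspond to its components. Theorem
\ref{main} becomes the classical statement
\begin{equation}\label{comm}
U_G=\sum_{\cT}\prod_{e\notin\cT}\alpha_e,\qquad
V_G=\sum_{\cT_2}p_{\cT_2}^2\prod_{e\notin\cT_2}\alpha_e ,
\end{equation}
where $\cT$ runs over spanning trees and $\cT_2$ over spanning forests with two
components. Thus for a connected graph $U_G/\prod_e\alpha_e$ is the part of
lowest degree in $\beta_e=1/\alpha_e$ of the coefficient of $q$ in the
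multivariate Tutte polynomial $Z_G(q,\beta,1)$.

Formula (\ref{IUV}) then holds in odd dimension too. Indeed at $\theta=0$ we have
$I_G=\prod_\mu J(p^\mu)$ with $J>0$, and the case $d=2$ determines first $J(0)$
and then $J$.

Finally, \cite{KRTW} also treats a version with no root and no momentum
conservation, in which each vertex has a harmonic weight $q_v>0$. Its generalized
Symanzik polynomials are $(\cU_G,\cV_G)=\Delta[\Phi^q_G]$, where in one plane
\begin{equation}
\Phi^q_G=\sum_e\alpha_e|k_e|^2
+\sum_{v}\big(\bar K_vx_v-\bar x_vK_v+q_v|x_v|^2\big).
\end{equation}

\begin{proposition}[\cite{KRTW}, Theorem 3.2]\label{harm}
For any graph and any external momenta,
\begin{equation}
\cU_G=\sum_{\cF}\prod_{e\notin\cF}\alpha_e\prod_{\cC}q_{\cC},\qquad
\cV_G=\sum_{\cF}\prod_{e\notin\cF}\alpha_e\sum_{\cC}p_{\cC}^2
\prod_{\cC'\ne\cC}q_{\cC'} .
\end{equation}
Here $\cF$ runs over the forests of $G$, and $\cC,\cC'$ over the components of
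$(V,\cF)$. The symbols $q_\cC$ and $p_\cC$ denote the total weight and the total
external momentum of $\cC$.
\end{proposition}

\prf Form $\hat G$ by adding a root which carries a flag of momentum
$-\sum_fp_f$. Join it to each vertex $v$ by a new edge of parameter $1/q_v$,
whose momentum $l_v$ enters $v$. At $\theta=0$ the terms of $\Phi_{\hat G}$ which
involve this momentum are
\[
q_v^{-1}\,\bar l_v(l_v+q_vx_v)-\bar x_vl_v .
\]
Eliminating $l_v$, with pivot $1/q_v$, leaves $q_v|x_v|^2$. Hence
$(\cU_G,\cV_G)=\big(\prod_vq_v\big)(U_{\hat G},V_{\hat G})$, and we apply
(\ref{comm}) to $\hat G$.

A spanning tree of $\hat G$ is a forest $\cF$ of $G$ together with one new edge
for each of its components. After multiplication by $\prod_vq_v$, the choice of
that edge contributes a factor $q_\cC$. A spanning forest of $\hat G$ with two
components is described in the same way, except that one component $\cC$ of $\cF$
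receives no new edge and contributes $p_\cC^2$. \qed

Splitting these sums according to whether $\cF$ contains an edge $e$, not a
self-loop, gives the deletion/contraction rules for $\cU_G$ and $\cV_G$. Weights
and momenta add at the contracted vertex.

\end{document}
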